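\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\setlist{nosep,leftmargin=*}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem*{definition*}{\bf Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Sharp stability of inverse scattering]{Sharp stability of inverse scattering for massless Dirac operators with compactly supported potentials}
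\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A potential $q\in L^2(0,\g)$ of the massless Dirac operator on the line is determined by the coefficient $b$ of the transition matrix. Korotyaev and Mokeev showed that this correspondence is a homeomorphism. We prove that $b\mapsto q$ is Lipschitz in $L^2$ with a constant growing only linearly in $M=\sqrt\g\,\|q\|_2$, and that linear growth is optimal. We also show that:

1) the optimal constant in $L^p$ has order $M^{2-2/p}$ for $2\le p\le\infty$,

2) it has order $M\log M$ for $p=1$, and order $M$ up to logarithmic factors for $1<p<2$,

3) the constants for the direct problem, and for the recovery of $q$ from a reflection coefficient, are exponentially large.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stability of inverse scattering for the Dirac (Zakharov--Shabat) operator
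$$
Hy=-i\s_3y'+i\s_3Qy,\qquad \s_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},
$$
acting in $L^2(\R,\C^2)$. The potential $q$ belongs to $L^2(0,\g)$ and vanishes elsewhere. As in \cite{KM}, $\cP$ denotes the set of such potentials whose support has convex hull $[0,\g]$. The equation $Hf=kf$ reads
\begin{equation}\label{dirac}
f'=(Q+ik\s_3)f.
\end{equation}
Its matrix Jost solutions $f^+$ and $f^-$ are equal to $e^{ikx\s_3}$ to the right and to the left of the support, respectively. For real $k$ they are linked by the \emph{transition matrix}:
$$
f^+=f^-A,\qquad A=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad |a|^2-|b|^2=1 .
$$
The functions $a$ and $b$ are entire. The zeros of $a$ are the resonances, and $r_-=b/a$, $r_+=-\bar b/a$ are the reflection coefficients.

Korotyaev and Mokeev \cite{KM} settled the questions of uniqueness, reconstruction, characterization and continuity for the recovery of $q$ from $b$. Their main theorem states that the mapping which sends $q$ to the inverse Fourier transform of $b$ is a homeomorphism of $\cP$ in the $L^2$ metric. It gives no modulus of continuity.

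Our aim is to find how much an error in $b$ can be amplified in $q$. The answer depends on the scale invariant size $M=\sqrt\g\,\|q\|_2$ of the potential:
\begin{enumerate}[label=(\roman*)]
\item In $L^2$ the amplification is at most $3+5M$, and it can be as large as $(1/\pi-o(1))M$.
\item In $L^p$ we determine its exact order for $p=1$ and $2\le p\le\infty$, and its order up to logarithms for $1<p<2$.
\item The nonlinear part of the inverse mapping obeys an $L^1\to L^\infty$ estimate which does not involve the support.
\end{enumerate}

Bounds of power type are special to the data $b$. The Jost solutions can be of size $e^M$, and the recovery of $q$ from $r_-$ is exponentially ill-conditioned (Section \ref{s6}). We therefore avoid estimating the Gelfand--Levitan--Marchenko equation. Instead we write a variation of $q$ as the diagonal value of a kernel, and estimate this value by an energy argument. This reduces the $L^2$ bound to an estimate of the local density of states, which follows from a Riccati equation. For the $L^1$ bound we also use Bernstein's inequality in the deformation parameter.

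We now describe the closest earlier results. Frayer, Hryniv, Mykytyuk and Perry \cite{FHMP} proved that $q\mapsto r_\pm$ are real analytic isomorphisms for $q\in L^1(\R)\cap L^2(\R)$, and that the inverse mappings are linear up to a continuous function. So the qualitative assertions of Theorem \ref{t1} below are essentially known, and the estimates are what is new. Hryniv \cite{Hr} proved uniform stability of the inverse spectral problem for Dirac operators on an interval. Mokeev \cite{Mo} proved that a half-line potential depends continuously on $\ell^1$ perturbations of its resonances. For stability results in the Schr\"odinger case, see \cite{Hi,Bl}.

Explicit uniform estimates for $L^2$ potentials were obtained by Bessonov and Gubkin \cite{BG}. Their data are the Schur functions of half-line operators. The potentials are compared in $L^1$ with the weight $e^{-2Ax}$, where $A\ge12\max_j\|q_j\|_2^2$. On $[0,\g]$, removing this weight costs a factor $e^{24M^2}$. For the discrete $SU(2)$ nonlinear Fourier transform, an $L^2\to\ell^\infty$ Lipschitz bound in terms of $b$ was proved in \cite{ALMTW} when $a$ is outer and bounded away from zero. Global $\ell^1$ and $\ell^2$ Lipschitz bounds for that transform were disproved in \cite{AMO}. We know of no earlier bound for the present problem which is polynomial in $M$.

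\section{Main results}

We use the Fourier transform in the normalization of \cite{KM}:
$$
(\cF h)(k)=\int_\R h(s)e^{2iks}ds,\qquad \hat g=\cF^{-1}g,\qquad \|\cF h\|_2^2=\pi\|h\|_2^2 .
$$
Put $\Phi(q)=\hat b(\cdot,q)$, and write $\hat b_j=\Phi(q_j)$. Our main result is the following.

\begin{theorem}\label{t1}
The mapping $\Phi$ is a real analytic diffeomorphism of $L^2(0,\g)$ onto itself, and $\Phi(\cP)=\cP$. For all $q_1,q_2\in L^2(0,\g)$,
\begin{equation}\label{main}
\|q_1-q_2\|_2\le\Big(3+5\sqrt\g\,\min_j\|q_j\|_2\Big)\,\|\hat b_1-\hat b_2\|_2 .
\end{equation}
The factor in \eqref{main} cannot be replaced by $C+c\sqrt\g\max_j\|q_j\|_2$ with any $C$ and any $c<1/\pi$.
\end{theorem}

\begin{remark}
1) This strengthens Theorem 2.1 of \cite{KM}. The proof does not use that theorem.

2) By the classical trace formula
\begin{equation}\label{trace}
\|q\|_2^2=\frac1\pi\int_\R\log(1+|b(k)|^2)\,dk,
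\end{equation}
the factor in \eqref{main} is computed from the data. No a priori bound on the potentials is needed.
\end{remark}

Next we measure the errors in other norms.

\begin{definition*}
For $1\le p\le\infty$ and $M>0$, $\Lambda_p(M)$ is the least constant such that
$$
\|q_1-q_2\|_p\le\Lambda_p(M)\,\|\hat b_1-\hat b_2\|_p
$$
for all $q_1,q_2\in L^2(0,\g)$ with $\sqrt\g\,\|q_j\|_2\le M$.
\end{definition*}

By scaling, $\Lambda_p(M)$ does not depend on $\g$.

\begin{theorem}\label{t2}
There are absolute constants $c,C>0$ such that for all $M\ge2$
\begin{align}
cM^{2-2/p}&\le\Lambda_p(M)\le8M^{2-2/p},&&2\le p\le\infty,\label{Lbig}\\
cM\log M&\le\Lambda_1(M)\le CM\log M,\label{Lone}\\
cM(\log M)^{-2}&\le\Lambda_p(M)\le CM(\log M)^{2/p-1},&&1<p<2.\label{Lmid}
\end{align}
Moreover, $\liminf_{M\to\infty}\Lambda_2(M)/M\ge1/\pi$.
\end{theorem}

\begin{remark}
1) Thus $\Lambda_p(M)=M^{\max(1,\,2-2/p)+o(1)}$ for every $p$. The lower bounds are obtained with potentials from $\cP$.

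2) We do not determine the power of the logarithm for $1<p<2$, nor the best coefficient of $M$ for $p=2$.
\end{remark}

The linear part of $\Phi$ at zero is $q\mapsto-\bar q$. The upper bounds for $p\ne2$ come from the following estimates of the nonlinear part of $\Phi^{-1}$.

\begin{theorem}\label{t3}
Let $q_1,q_2\in L^2(0,\g)$. Put $d=q_1-q_2+\ol{\hat b_1-\hat b_2}$ and $R^2=\|q_1\|_2^2+\|q_2\|_2^2$. Then
\begin{align}
\|d\|_\infty&\le\tfrac72R^2\,\|\hat b_1-\hat b_2\|_1,\label{dinf}\\
\|d\|_2&\le CR\log(2+\sqrt\g R)\,\|\hat b_1-\hat b_2\|_1,\label{dtwo}
\end{align}
where $C$ is an absolute constant. Estimate \eqref{dinf} holds for all $q_1,q_2\in L^1(\R)\cap L^2(\R)$.
\end{theorem}

\section{Preliminary}

\subsection{Notations}
Below, $I$ is a compact interval of length $\g$, and $M_q=\sqrt\g\,\|q\|_2$, so that $\|q\|_1\le M_q$. We regard $L^2(I)$ as a real Hilbert space and extend its elements by zero. The set $\cD(I)$ consists of the functions in $C^\infty(\R)$ supported in $I$. The Hardy spaces are $H^2_\pm=\cF L^2(\R_\pm)$, and $P_+$ is the orthogonal projection onto $H^2_+$. The norm $|\cdot|$ of a matrix is the Hilbert--Schmidt norm, and $T^{-*}=(T^{-1})^*$. The letters $c,C$ denote positive absolute constants. Finally,
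$$
\s_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B_g=-\begin{pmatrix}0&\bar g\\ g&0\end{pmatrix}.
$$

\subsection{Transition matrix}
Iteration of \eqref{dirac} gives the standard series (cf. \cite{FHMP,TT})
\begin{equation}\label{series}
b(k)=-\sum_{n\ \rm odd}\ \int_{x_1<\dots<x_n}\bar q(x_1)q(x_2)\cdots\bar q(x_n)\,e^{2ik(x_1-x_2+\dots+x_n)}dx .
\end{equation}
It defines $b$ for every $q\in L^1(\R)$.

\begin{lemma}\label{l1}
The mapping $\Phi$ is real analytic on $L^1(\R)\cap L^2(\R)$ and maps $L^2(I)$ into itself. It commutes with translations, with the reflection $x\mapsto-x$, and with the dilations $q\mapsto\lambda q(\lambda\,\cdot)$, $\lambda>0$. Its derivative satisfies $D\Phi(0)u=-\bar u$ and
\begin{equation}\label{direct}
\|D\Phi(q)u\|_p\le(1+\|q\|_1)e^{\|q\|_1}\|u\|_p,\qquad1\le p\le\infty .
\end{equation}
\end{lemma}

\begin{proof}
In the $n$-th term of \eqref{series}, replace $q$ by $u$ in one factor and freeze the other $n-1$ variables. As a function of $s=x_1-x_2+\dots+x_n$, this factor is a shifted or reflected copy of $u$ or $\bar u$, cut to an interval. By Minkowski's inequality, the inverse Fourier transform of the term has $L^p$ norm at most $\|u\|_p\|q\|_1^{n-1}/(n-1)!$. Summation over the $n$ factors and over $n$ gives \eqref{direct}.

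The same argument applies when $q$ and $\bar q$ are replaced by independent functions, which gives analyticity. The support is preserved because $x_1\le s\le x_n$. The symmetries follow by changes of variables in \eqref{series}.
\end{proof}

\begin{remark}
A compactly supported function $v$ is smooth if and only if $t\mapsto v(\cdot-t)$ is a smooth curve in $L^2$. Hence \emph{a smooth mapping which commutes with translations preserves smoothness}. In particular, $\Phi(q)$ and $D\Phi(q)u$ lie in $\cD(I)$ if $q,u\in\cD(I)$. Since $\Phi(q)'=D\Phi(q)q'$, the curve $t\mapsto\Phi(q+tu)$ is then smooth in the Sobolev space $W^{1,2}$. Therefore $t\mapsto b(\cdot,q+tu)$ is smooth in $L^1(\R)$.
\end{remark}

\subsection{Jost solutions}
Let $q\in L^2(I)$. Let $Y$ be the matrix formed by the first column of $f^+$ and the second column of $f^-$. Write
$$
Y=Ze^{ikx\s_3},\qquad Z=\begin{pmatrix}\alpha_+&\beta_-\\ \beta_+&\alpha_-\end{pmatrix},\qquad W=Y^{-1}.
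$$
Then $(\alpha_+,\beta_+)=(1,0)$ to the right of $I$, $(\alpha_-,\beta_-)=(1,0)$ to the left of $I$, and
\begin{equation}\label{ode}
\begin{aligned}
\alpha_+'&=q\beta_+,&\beta_+'&=\bar q\alpha_+-2ik\beta_+,\\
\alpha_-'&=\bar q\beta_-,&\qquad\beta_-'&=q\alpha_-+2ik\beta_- .
\end{aligned}
\end{equation}
We have $\det Z=a$, so that
$$
Z^{-1}=\begin{pmatrix}1+\mu_-&-\nu_-\\-\nu_+&1+\mu_+\end{pmatrix},\qquad\mu_\pm=\frac{\alpha_\pm}a-1,\quad\nu_\pm=\frac{\beta_\pm}a .
$$
Let $k$ be real. To the left and to the right of $I$ we have, respectively,
\begin{equation}\label{Wout}
W=\frac1a\begin{pmatrix}1&0\\-b&a\end{pmatrix}e^{-ikx\s_3},\qquad
W=\frac1a\begin{pmatrix}a&\bar b\\0&1\end{pmatrix}e^{-ikx\s_3}.
\end{equation}
By \eqref{dirac}, the matrix $Y^*\s_3Y$ does not depend on $x$. Evaluating it outside $I$, we get
\begin{equation}\label{fact}
Y^*\s_3Y=\s_3+B_b .
\end{equation}
In particular, $|\alpha_\pm|^2-|\beta_\pm|^2=1$. Hence the two columns of $W$ have the same squared length
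\begin{equation}\label{rho}
\rho(x,k)=|1+\mu_-|^2+|\nu_+|^2=|1+\mu_+|^2+|\nu_-|^2 .
\end{equation}
Up to a constant factor, $\rho$ is the local density of states. By Gronwall's inequality and $|a|\ge1$, the matrix $W$ is bounded on $\R^2$ and depends continuously on $q$ in the uniform norm. We set
$$
\zeta_\pm=\frac{\beta_\pm}{\alpha_\pm},\qquad m=\frac{1+\zeta_+\zeta_-}{1-\zeta_+\zeta_-}.
$$

\begin{lemma}\label{l2}
Let $q\in L^2(I)$. In $\ol\C_+$ the functions $\alpha_\pm$ and $a$ have no zeros, and $|\zeta_\pm|\le\tanh\|q\|_1$. The function $\Re m(x,\cdot)$ is the Poisson integral of $\rho(x,\cdot)$. For all $\kappa\in\R$ and $\eta>0$,
\begin{gather}
\big\|(\Re m(\cdot,\kappa+i\eta)-1)_+\big\|_{L^2(I)}\le\|q\|_2/\eta,\label{mest}\\
\int_I\int_{|k-\kappa|\le\eta}\rho(x,k)\,dk\,dx\le2\pi(\eta\g+M_q).\label{dos}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Im k=\eta\ge0$. By \eqref{ode},
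\begin{equation}\label{ric}
\zeta_+'=\bar q-2ik\zeta_+-q\zeta_+^2,\qquad\zeta_-'=q+2ik\zeta_--\bar q\zeta_-^2 .
\end{equation}
Thus, as long as $|\zeta_\pm|<1$,
\begin{equation}\label{ric2}
\pm(|\zeta_\pm|^2)'\ge4\eta|\zeta_\pm|^2-2|q||\zeta_\pm|(1-|\zeta_\pm|^2).
\end{equation}
The function $\zeta_+$ vanishes at the right end of $I$, and $\zeta_-$ vanishes at the left end. Integrating from these ends, we get $\operatorname{artanh}|\zeta_\pm|\le\|q\|_1$. So $\zeta_\pm$ do not blow up, $\alpha_\pm\ne0$, and $a=\alpha_+\alpha_-(1-\zeta_+\zeta_-)\ne0$.

It follows that $m(x,\cdot)$ is bounded and analytic in $\C_+$. On the real line,
$$
\Re m=\frac{|\alpha_+\alpha_-|^2-|\beta_+\beta_-|^2}{|a|^2}=\frac{1+|\beta_+|^2+|\beta_-|^2}{|a|^2}=\rho .
$$
This gives the Poisson representation.

Put $S_\pm=|\zeta_\pm|/(1-|\zeta_\pm|^2)$. Divide \eqref{ric2} by $(1-|\zeta_\pm|^2)^2$ and integrate over $I$. The integral of the left side is nonpositive. Hence $2\eta\int_IS_\pm^2\le\int_I|q|S_\pm$, and $\|S_\pm\|_{L^2(I)}\le\|q\|_2/(2\eta)$. Now \eqref{mest} follows from
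$$
|m|\le1+2\sum_{n\ge1}|\zeta_+\zeta_-|^n\le1+\sum_{n\ge1}\big(|\zeta_+|^{2n}+|\zeta_-|^{2n}\big)\le1+S_++S_- .
$$
The Poisson kernel at $\kappa+i\eta$ is at least $1/(2\pi\eta)$ for $|k-\kappa|\le\eta$. So \eqref{mest} implies \eqref{dos}.
\end{proof}

\subsection{Trace formulas}
Let $q\in\cD(I)$, and put
$$
E_+(x)=\int_x^\infty|q|^2,\qquad E_-(x)=\int_{-\infty}^x|q|^2 .
$$
Repeated integration by parts in the integral form of \eqref{ode} gives asymptotic expansions of $\alpha_\pm,\beta_\pm$ in powers of $1/k$ to any order, with coefficients smooth in $x$. They hold uniformly in $x$ as $k\to\infty$ in $\ol\C_+$, and begin with
\begin{equation}\label{asym}
\alpha_\pm=1+\frac{iE_\pm}{2k}+O(k^{-2}),\qquad(\beta_+,\beta_-)=\frac{(\bar q,-q)}{2ik}+O(k^{-2}).
\end{equation}
If $F$ is analytic in $\ol\C_+$ and $F=F_1/k+O(k^{-2})$ there, then Cauchy's theorem gives
\begin{equation}\label{cauchy}
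{\rm p.v.}\int_\R F\,dk=-i\pi F_1 .
\end{equation}

\begin{lemma}\label{l3}
For $q\in\cD(I)$ and $x\in\R$,
\begin{equation}\label{energy}
\frac1\pi\int_\R\big(|\mu_\mp|^2+|\nu_\pm|^2\big)dk=E_\pm(x),\qquad\|\hat\mu_\pm(x,\cdot)\|_\infty\le3\|q\|_2^2 .
\end{equation}
Identity \eqref{trace} holds for all $q\in L^2(I)$, and for all $q_1,q_2\in L^2(I)$
\begin{equation}\label{norms}
\big|\|q_1\|_2-\|q_2\|_2\big|\le\|\hat b_1-\hat b_2\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{cauchy} to $\log\alpha_\pm$, to $m-1=O(k^{-2})$, and to $\mu_\mp=-iE_\pm/(2k)+O(k^{-2})$. Taking real parts, we get
$$
\int\log|\alpha_\pm|^2dk=\pi E_\pm,\qquad\int(\rho-1)dk=0,\qquad\int2\Re\mu_\mp\,dk=-\pi E_\pm .
$$
By \eqref{rho},
\begin{equation}\label{remu}
2\Re\mu_\mp=\rho-1-|\mu_\mp|^2-|\nu_\pm|^2 .
\end{equation}
Integration of \eqref{remu} gives the first part of \eqref{energy}. Next, on the real line
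$$
1-\rho\le2|\zeta_+\zeta_-|\le|\zeta_+|^2+|\zeta_-|^2\le\log|\alpha_+|^2+\log|\alpha_-|^2,
$$
because $|\alpha_\pm|^{-2}=1-|\zeta_\pm|^2$. Since $\rho-1$ has zero integral, we get $\|\rho-1\|_1\le2\pi\|q\|_2^2$. Then \eqref{remu} gives $\|2\Re\mu_\pm\|_1\le3\pi\|q\|_2^2$. As $\mu_\pm\in H^2_+$, the function $\hat\mu_\pm$ is the restriction of $\cF^{-1}(2\Re\mu_\pm)$ to $\R_+$. This proves the second part of \eqref{energy}.

To the left of $I$ we have $\alpha_+=a$, which gives \eqref{trace} for smooth $q$. The function $t\mapsto\sqrt{\log(1+t^2)}$ is $1$-Lipschitz. Hence \eqref{trace} extends to $L^2(I)$ by the continuity of $\Phi$, and it implies \eqref{norms}.
\end{proof}

The next lemma is a version of the classical expansion in squared eigenfunctions (see \cite{Ka}), normalized so that only the variation of $b$ appears.

\begin{lemma}\label{l4}
For $q_1,q_2\in\cD(I)$,
\begin{equation}\label{diff}
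q_1(x)-q_2(x)=\frac1\pi\int_\R\big(W_1^*B_{b_1-b_2}W_2\big)_{12}(x,k)\,dk .
\end{equation}
If $q,u\in\cD(I)$, $h=D\Phi(q)u$ and $g=\cF h$, then
\begin{equation}\label{var}
u(x)=\frac1\pi\int_\R N_{12}(x,k)\,dk,\qquad N=W^*B_gW .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{fact}, $W_1^*B_{b_1-b_2}W_2=\s_3Z_1Z_2^{-1}-(Z_2Z_1^{-1})^*\s_3$. The $(1,2)$ entry of this matrix is $(Z_1Z_2^{-1})_{12}+\ol{(Z_2Z_1^{-1})_{21}}$. By \eqref{asym} and \eqref{cauchy}, each of these two terms has principal value integral $\frac\pi2(q_1-q_2)$. This proves \eqref{diff}. To get \eqref{var}, take $q_1=q+tu$ and $q_2=q$, divide by $t$, and let $t\to0$. The remark after Lemma \ref{l1} justifies the limit.
\end{proof}

\section{Linearized inverse problem}

In the proofs of this section we take $I=[0,\g]$.

\subsection{Estimate in $L^2$}
We need the Parseval identity for the scattering solutions, and include its short proof.

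\begin{lemma}\label{l5}
Let $q\in\cD(I)$, and let $w:\R\to\C^2$ be continuous and rapidly decreasing. Then
$$
\int_\R\Big|\int_\R W^*(y,k)w(k)\,dk\Big|^2dy=2\pi\int_\R|w|^2dk .
$$
\end{lemma}

\begin{proof}
Since $W'=-W(Q+ik\s_3)$, the function $\psi(t,y)=\int e^{ikt}W^*w\,dk$ solves $\psi_t=\s_3\psi_y+\s_3Q\psi$. The matrix $\s_3Q$ is skew-Hermitian, so $\partial_t|\psi|^2=\partial_y(\psi^*\s_3\psi)$. By \eqref{Wout}, on each side of $I$ the components $\psi_1,\psi_2$ are functions of $t+y$ and $t-y$, respectively. These functions are square integrable and vanish at infinity. Hence $\|\psi(t,\cdot)\|_2$ does not depend on $t$.

Let $t\to-\infty$. By \eqref{Wout}, $\psi_1=\int e^{ik(t+y)}w_1dk$ for $y>\g$, and $\psi_2=\int e^{ik(t-y)}w_2dk$ for $y<0$. In the limit these two pieces contribute $2\pi\|w\|_2^2$. The other two pieces outside $I$ tend to zero in $L^2$. On $I$ we have $\psi\to0$ boundedly, by the Riemann--Lebesgue lemma.
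\end{proof}

\begin{lemma}\label{l6}
Let $q,u\in L^2(I)$ and $h=D\Phi(q)u$. Then
\begin{equation}\label{key}
\|u\|_2\le(1+2\sqrt e\,M_q)\|h\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $q,u\in\cD(I)$. Then $g=\cF h$ is a Schwartz function. Consider the kernel
$$
K(x,y)=\frac1\pi\int_\R W^*(x,k)B_g(k)W(y,k)\,dk=K(y,x)^* .
$$
By \eqref{var}, $u(x)=K_{12}(x,x)$. Lemma \ref{l5}, applied to the columns of $B_gW(x,\cdot)/\pi$, gives
\begin{equation}\label{Krow}
\int_\R|K(x,y)|^2dy=\frac4\pi\int_\R|g(k)|^2\rho(x,k)\,dk .
\end{equation}
Differentiate $K$ using $W'=-W(Q+ik\s_3)$. The terms containing the factor $k$ cancel in the combination
\begin{equation}\label{transport}
(\partial_x-\partial_y)K_{12}=q(y)K_{11}-q(x)K_{22}.
\end{equation}

Firstly, we integrate \eqref{transport} across the diagonal. Put $\varphi(x,s)=K_{12}(x+s,x-s)$. By \eqref{Wout}, on each side of $I$ the columns of $W$ are $e^{-ikx}$ and $e^{ikx}$ times unit vectors independent of $x$. Therefore
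$$
\varphi(x,\pm\infty)=\frac1\pi\int e^{2ikx}g_\pm(k)\,dk\quad\text{with }|g_\pm|\le|g|,
$$
and $\|\varphi(\cdot,\pm\infty)\|_2\le\|h\|_2$. We have
$$
|u(x)|^2\le\frac{|\varphi(x,+\infty)|^2+|\varphi(x,-\infty)|^2}2+\int_\R|\varphi||\partial_s\varphi|\,ds .
$$
Integrate in $x$, and use \eqref{transport} and $K(x,y)=K(y,x)^*$:
\begin{align*}
\|u\|_2^2-\|h\|_2^2&\le\frac12\iint|K_{12}|\big(|q(y)||K_{11}|+|q(x)||K_{22}|\big)dx\,dy\\
&=\frac12\iint|q(x)|\big(|K_{21}||K_{11}|+|K_{12}||K_{22}|\big)dx\,dy\\
&\le\frac14\iint|q(x)||K(x,y)|^2dx\,dy .
\end{align*}
Together with \eqref{Krow} this gives
\begin{equation}\label{basic}
\|u\|_2^2\le\|h\|_2^2+\frac1\pi\iint|q(x)||g(k)|^2\rho(x,k)\,dk\,dx .
\end{equation}

Secondly, we use the support of $h$. Let $\eta=1/(4\g)$. The function $g(\cdot-i\eta)$ belongs to $H^2_+$, and its squared norm is at most $\pi e^{4\eta\g}\|h\|_2^2=\pi e\|h\|_2^2$. The Poisson formula and Jensen's inequality give
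$$
|g(k)|^2\le\frac1\pi\int_\R\frac{\eta\,|g(\kappa-i\eta)|^2}{(k-\kappa)^2+\eta^2}\,d\kappa .
$$
By Lemma \ref{l2}, the last term in \eqref{basic} is thus at most
$$
\frac1\pi\int_\R|g(\kappa-i\eta)|^2\int_I|q(x)|\Re m(x,\kappa+i\eta)\,dx\,d\kappa\le e\Big(\|q\|_1+\frac{\|q\|_2^2}\eta\Big)\|h\|_2^2 .
$$
It remains to note that $1+e(M_q+4M_q^2)\le(1+2\sqrt e\,M_q)^2$.
\end{proof}

\begin{corollary}\label{c1}
The mapping $\Phi$ is a real analytic diffeomorphism of $L^2(I)$ onto itself. It preserves the convex hull of the support, and $\Phi^{-1}$ maps $\cD(I)$ into itself. Formula \eqref{var} holds for all $q\in L^2(I)$ and $h\in\cD(I)$, with $u=D\Phi(q)^{-1}h$.
\end{corollary}

\begin{proof}
By \eqref{key}, the operators $D\Phi(tq)$, $0\le t\le1$, are uniformly bounded below. Since $D\Phi(0)$ is invertible, all of them are invertible by the method of continuity.

We use the Hadamard--L\'evy theorem (see \cite{Pl}): a $C^1$ mapping $F$ between Banach spaces whose derivative is everywhere invertible, with $\|DF(q)^{-1}\|\le\mathrm{const}\,(1+\|q\|)$, is a diffeomorphism onto. So $\Phi$ is a diffeomorphism, and $\Phi^{-1}$ is analytic by the inverse function theorem. This holds for every interval, hence the convex hull of the support is preserved.

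The mappings $\Phi^{-1}$ and $(q,h)\mapsto D\Phi(q)^{-1}h$ commute with translations, so they preserve smoothness. Thus \eqref{var} holds for $q,h\in\cD(I)$. Both of its sides are continuous in $q\in L^2(I)$.
\end{proof}

\subsection{Data in $L^1$}
Put $g_x(k)=e^{-2ikx}g(k)$. In terms of the entries of $Z^{-1}$, formulas \eqref{diff} and \eqref{var} involve
\begin{equation}\label{entries}
\ol{(W_1^*B_gW_2)_{12}}=-g_x(1+\mu_{-,1})(1+\bar\mu_{+,2})-\bar g_x\,\nu_{+,1}\,\bar\nu_{-,2}.
\end{equation}

\begin{lemma}\label{l7}
Let $q,u\in L^2(I)$ and $h=D\Phi(q)u$. Then $\|u+\bar h\|_\infty\le\frac72\|q\|_2^2\|h\|_1$.
\end{lemma}

\begin{proof}
We may assume that $q,u\in\cD(I)$. By \eqref{var} and \eqref{entries},
$$
\bar u(x)+h(x)=-\frac1\pi\int g_x(\mu_-+\bar\mu_+)\,dk-\frac1\pi\int\big(g_x\mu_-\bar\mu_++\bar g_x\nu_+\bar\nu_-\big)dk .
$$
The inverse Fourier transforms of $\mu_-$ and $\bar\mu_+$ are supported on opposite half-lines. So by \eqref{energy} the first term is at most $3\|q\|_2^2\|h\|_1$ in modulus. By \eqref{energy} and the Cauchy--Schwarz inequality, the second is at most $\sqrt{E_+E_-}\,\|g\|_\infty\le\frac12\|q\|_2^2\|h\|_1$.
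\end{proof}

To estimate $u+\bar h$ in $L^2$ we need a bound for $\hat\mu_-$ along characteristics.

\begin{lemma}\label{l8}
Let $q\in\cD(I)$, $x_0\in I$ and $\tau\ge0$. Then
$$
\int_{x_0}^\infty|\hat\mu_-(x,x-x_0+\tau)|^2dx\le(1+\sqrt\tau\|q\|_2)^2E_+(x_0).
$$
\end{lemma}

\begin{proof}
We omit the index $-$. The expansions in powers of $1/k$ show that $\hat\mu(x,s)$ and $\hat\nu(x,s)$ are $C^1$ on $\R\times[0,\infty)$. By \eqref{ode},
$$
\partial_x\hat\mu=\bar q\hat\nu,\qquad(\partial_x+\partial_s)\hat\nu=q\hat\mu,\qquad\hat\nu(x,0)=q(x).
$$
Also $\hat\nu=0$ for $x\le0$, and $\hat\mu=0$ for $x\ge\g$. The equations imply
$$
\partial_x(|\hat\nu|^2-|\hat\mu|^2)+\partial_s|\hat\nu|^2=0 .
$$
Integrate this identity over the rectangle $I\times[0,s]$ and over the triangle $x_0<x<\g$, $0<s<x-x_0$. We obtain
$$
\int_I|\hat\nu(x,s)|^2dx\le\|q\|_2^2,\qquad\int_{x_0}^\infty|\hat\mu(x,x-x_0)|^2dx\le E_+(x_0).
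$$
For $s=x-x_0+\tau$ write
$$
\hat\mu(x,s)=\hat\mu(x+\tau,s)-\int_x^{x+\tau}\bar q(y)\hat\nu(y,s)\,dy .
$$
The first term has norm at most $\sqrt{E_+(x_0)}$ in $L^2(x_0,\infty)$. The second is bounded by $\|q\|_2\|q\|_{L^2(x,x+\tau)}$, so its norm is at most $\|q\|_2\sqrt{\tau E_+(x_0)}$.
\end{proof}

In the next proof we invert the identity plus a skew-adjoint operator. The same device is used for the group $SU(2)$ in \cite{ALMTW}.

\begin{lemma}\label{l9}
Let $q,u\in L^2(I)$ and $h=D\Phi(q)u$. Then
$$
\|u+\bar h\|_2\le C\|q\|_2\log(2+M_q)\,\|h\|_1 .
$$
\end{lemma}

\begin{proof}
We may assume that $q\in\cD(I)$. It is enough to prove $\|u+\bar h\|_2\le C\|q\|_2\log(2+M_q)$ when
$$
h\in\cD(J),\qquad J=[x_0-\delta,x_0]\subset I,\qquad|h|\le1/\delta,\qquad\sqrt\delta\,\|q\|_2\le1/2 .
$$
Indeed, this bound passes to the limits $h=e^{i\theta}\mathbf 1_J/\delta$. By real linearity it then gives the lemma for step functions, which are dense.

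On $J$, Lemma \ref{l7} gives $\|u+\bar h\|_{L^2(J)}\le2\|q\|_2$. By reflection, it remains to estimate $u$ on $(x_0,\g)$. Let $\|\cdot\|$ denote the norm in $L^2(x_0,\g)$. For real $|t|\le1/2$ put
$$
q_t=\Phi^{-1}(\Phi(q)+th)\in\cD(I).
$$
By \eqref{norms}, $\sqrt\delta\,\|q_t\|_2\le1$. The index $t$ will refer to the potential $q_t$.

Firstly, we fix $x\ge x_0$ and consider the vector $\xi_t=(\mu_{-,t},-\nu_{+,t})^\top\in H^2_+\otimes\C^2$. Let $b_x=e^{-2ikx}b$. Identity \eqref{fact} for $q_t$ can be written as
$$
(I_2+\s_3B_{b_x}+t\s_3B_{g_x})Z_t^{-1}=\s_3Z_t^*\s_3 .
$$
Take the first column, subtract $(1,0)^\top$ and apply $P_+$. The right side disappears. Also $P_+g_x=0$, since $h$ is supported to the left of $x$. We get
$$
(1+S+tF)\xi_t=-P_+(0,b_x)^\top=(1+S)\xi_0,
$$
where $S$ and $F$ are the compressions of $\s_3B_{b_x}$ and $\s_3B_{g_x}$ to $H^2_+\otimes\C^2$. The operator $S$ is skew-adjoint, and $F$ has norm at most $\|g\|_\infty\le1$. So $G=-(1+S)^{-1}F$ is a contraction, and
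\begin{equation}\label{neumann}
\xi_t=\sum_{j\ge0}t^jG^j\xi_0 .
\end{equation}
In particular, $\|\xi_t\|_2\le2\|\xi_0\|_2$. Taking $x=x_0$ and using \eqref{energy}, we obtain $\|q_t\|\le2\|q\|_2$.

Secondly, for $x\ge x_0$ we have $\int g_x(1+\bar\mu_+)dk=0$, since $h(x)=0$, $g_x\in H^2_-$ and $\mu_+\in H^2_+$. Hence \eqref{diff}, \eqref{var} and \eqref{entries} give
$$
\ol{q-q_t}=t\ell_t+t\Theta_t,\qquad-\bar u=\ell_0+\Theta_0
$$
on $(x_0,\g)$, where
$$
\ell_t(x)=\int_Jh(y)\hat\mu_{-,t}(x,x-y)\,dy,\qquad
\Theta_t(x)=\frac1\pi\int\big(g_x\mu_{-,t}\bar\mu_++\bar g_x\nu_{+,t}\bar\nu_-\big)dk .
$$
Lemma \ref{l8} for $q_t$ gives $\|\ell_t\|\le2\|q_t\|\le4\|q\|_2$. Therefore
$$
\|t\Theta_t\|\le5\|q\|_2,\qquad|t|\le1/2 .
$$

Thirdly, \eqref{neumann} and \eqref{energy} show that $\Theta_t=\sum_{j\ge0}c_jt^j$ with $|c_j(x)|\le\|q\|_2^2$. Thus $\|c_j\|\le M_q\|q\|_2$. Let $n=\lceil\log_2(2+M_q)\rceil$. On $[-1/2,1/2]$, the polynomial $\sum_{j<n}c_jt^{j+1}$ has norm at most $(5+2^{-n}M_q)\|q\|_2\le6\|q\|_2$. Bernstein's inequality states that $|P'(0)|\le2n\max_{|t|\le1/2}|P(t)|$ for polynomials of degree at most $n$. By duality it holds for vector-valued polynomials. So $\|\Theta_0\|=\|c_0\|\le12n\|q\|_2$, and $\|u\|\le(4+12n)\|q\|_2$.
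\end{proof}

\section{Proof of the main theorems}

Given $q_1,q_2\in L^2(0,\g)$, put $h=\hat b_2-\hat b_1$ and $q^t=\Phi^{-1}(\hat b_1+th)$ for $0\le t\le1$. Then
\begin{equation}\label{path}
q_2-q_1=\int_0^1D\Phi(q^t)^{-1}h\,dt .
\end{equation}
From \eqref{norms}, \eqref{trace} and $|(1-t)b_1+tb_2|\le\max(|b_1|,|b_2|)$ we get
\begin{equation}\label{pathnorm}
\|q^t\|_2\le\|q_1\|_2+t\|h\|_2,\qquad\|q^t\|_2^2\le\|q_1\|_2^2+\|q_2\|_2^2 .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
The first assertion is contained in Corollary \ref{c1}. Assume that $\|q_1\|_2\le\|q_2\|_2$. If $\|h\|_2\le\|q_1\|_2$, then \eqref{key}, \eqref{path} and \eqref{pathnorm} give
$$
\|q_2-q_1\|_2\le\big(1+3\sqrt e\sqrt\g\,\|q_1\|_2\big)\|h\|_2,
$$
and $3\sqrt e<5$. Otherwise $\|q_2-q_1\|_2\le2\|q_1\|_2+\|h\|_2\le3\|h\|_2$. This proves \eqref{main}. The last assertion follows from the bound $\liminf\Lambda_2(M)/M\ge1/\pi$, which is proved below.
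\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Insert Lemmas \ref{l7} and \ref{l9} in \eqref{path}, and use $\|q^t\|_2\le R$. For $q_j\in L^1(\R)\cap L^2(\R)$, apply \eqref{dinf} to $q_j\mathbf 1_{[-n,n]}$ and let $n\to\infty$, using Lemma \ref{l1}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
\emph{Upper bounds.} Let $\g=1$ and $M\ge2$. By \eqref{main} and \eqref{dinf},
$$
\|d\|_2\le7M\|h\|_2,\qquad\|d\|_\infty\le7M^2\|h\|_1 .
$$
For $p\ge2$, H\"older's inequality gives $\|d\|_p\le7M^{2-2/p}\|h\|_p$. This proves the upper bound in \eqref{Lbig}.

By Lemmas \ref{l9} and \ref{l6}, the operator $D\Phi(q^t)^{-1}$ has norm at most $CM\log M$ in $L^1$ and at most $CM$ in $L^2$. Apply the Riesz--Thorin theorem to its linear and antilinear parts, and use \eqref{path}. This gives the upper bounds in \eqref{Lone} and \eqref{Lmid}.

\smallskip
\emph{Reduction of the lower bounds.} Let $I$ be any interval. Let $q\in L^2(I)$ with $M_q<M$, let $0\ne h\in\cD(I)$, and put $u=D\Phi(q)^{-1}h$. Compare $q$ with $\Phi^{-1}(\Phi(q)+th)$ and let $t\to0$. The $L^p$ norm is lower semicontinuous under convergence in $L^2$, so
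\begin{equation}\label{lower}
\Lambda_p(M)\ge\|u\|_p/\|h\|_p .
\end{equation}
Taking $q=0$ gives $\Lambda_p\ge1$, so it is enough to consider large $M$. We compute $u$ from \eqref{var} in three examples. In all of them $\chi\in C_0^\infty(-1,1)$ is a fixed real even function with $\int\chi=1$, and $\phi=\cF\chi$.

\smallskip
\emph{Lower bound for $p\ge2$.} We truncate a potential which has an eigenvalue at $k=0$. Let $I=[-L,L]$ with $L\to\infty$, and
$$
q(x)=-\frac x{1+x^2}\mathbf 1_I(x),\qquad h(x)=\frac1L\chi\Big(\frac xL\Big),\qquad g(k)=\phi(Lk).
$$
Then $\|q\|_2^2<\pi/2$, so $M_q<M:=\sqrt{\pi L}$. Put $\varrho(x)=1/(1+x^2)$, so that $\varrho'=2q\varrho$ on $I$. We claim that
\begin{equation}\label{kink}
u\to-\varrho/\pi\quad\text{locally uniformly as }L\to\infty .
\end{equation}

Since $q$ is real and odd, equation \eqref{dirac} is invariant under $f(x)\mapsto\s_1f(-x)$. Hence $Y(0,k)=\alpha I_2+\beta\s_1$, where $\alpha,\beta$ are the values of $\alpha_+,\beta_+$ at $x=0$. Let $T$ be the solution of \eqref{dirac} with $T(0,k)=I_2$. Then $W=W(0,k)T^{-1}$ and $B_g=-g\s_1$, so
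$$
N_{12}=g\Big(\frac{G_-}{|\alpha-\beta|^2}-\frac{G_+}{|\alpha+\beta|^2}\Big),\qquad G_\pm=\tfrac12\big(T^{-*}(I_2\pm\s_1)T^{-1}\big)_{12}.
$$
For $x$ in a fixed compact set and real $k$, the functions $G_\pm$ are bounded, continuous, and independent of large $L$. From $T(x,0)=\exp(\s_1\int_0^xq)$ we find $G_-(x,0)=-\varrho(x)/2$. Formula \eqref{var} becomes
\begin{equation}\label{umeas}
\begin{gathered}
u(x)=\int(1+L^2k^2)\phi(Lk)\,(G_-d\omega_--G_+d\omega_+),\\
d\omega_\pm=\frac{dk}{\pi(1+L^2k^2)|\alpha\pm\beta|^2}.
\end{gathered}
\end{equation}

To find the limits of $\omega_\pm$, put $w=(1-\zeta_+)/(1+\zeta_+)$. The functions $w(0,\cdot)^{\pm1}$ are bounded and analytic in $\C_+$, and their real parts on $\R$ are $|\alpha\pm\beta|^{-2}$. Fix $t>0$ and let $\eta=t/L$. The Poisson formula gives
\begin{equation}\label{pois}
\int\frac{t^2(1+L^2k^2)}{t^2+L^2k^2}\,d\omega_\pm=\eta\,w(0,i\eta)^{\pm1}.
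\end{equation}
At $k=i\eta$, equation \eqref{ric} reads $\zeta_+'=q(1-\zeta_+^2)+2\eta\zeta_+$, with $\zeta_+(L)=0$. Since $q\le0$ on $[0,L]$, we have $0\le\zeta_+<1$ and $0<w\le1$ there. The same equation gives $(\varrho w)'=-\eta\varrho(1-w^2)$, that is,
$$
\varrho(x)w(x,i\eta)=\varrho(L)+\eta\int_x^L\varrho\,(1-w^2)\,dy .
$$
So $w(x,i\eta)\to0$ for each fixed $x\ge0$. By dominated convergence, $w(0,i\eta)/\eta\to\int_0^\infty\varrho=\pi/2$.

Now \eqref{pois} with $t=1$ gives $\omega_+(\R)\to0$ and $\omega_-(\R)\to2/\pi$. The difference of \eqref{pois} for $t=2$ and $t=1$ gives
$$
\int\frac{3L^2k^2}{4+L^2k^2}\,d\omega_-\to0 .
$$
Thus $\omega_-\{|Lk|>\ve\}\to0$ for every $\ve>0$, and \eqref{kink} follows from \eqref{umeas}.

By \eqref{kink}, $\|u\|_p\ge c$ for large $L$, while $\|h\|_p\le CL^{1/p-1}$. So \eqref{lower} gives the lower bound in \eqref{Lbig}. For $p=2$ we have $\liminf\|u\|_2\ge(2\pi)^{-1/2}$ and $\|h\|_2=\sqrt\pi\|\chi\|_2/M$. Hence
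$$
\liminf_{M\to\infty}\frac{\Lambda_2(M)}M\ge\frac1{\pi\sqrt2\,\|\chi\|_2}.
$$
Letting $\chi$ tend to $\frac12\mathbf 1_{[-1,1]}$ in $L^2$, we get the constant $1/\pi$.

\smallskip
\emph{A construction for $p<2$.} From now on we choose $\chi$ so that $0\le\phi\le1$. Let $I=[-2,2]$ and
$$
q(x)=v(x+2)+q_0(x)+v(x-1),\qquad q_0=\Phi^{-1}(\hat b_0).
$$
Here $v\in L^2(0,1)$ is real, $\hat b_0\in L^2(-1,1)$, and $0\le b_0\le1$ on $\R$. The function $g$ will be nonnegative. Let $T$ now be the solution of \eqref{dirac} for the potential $v$, with $T(0,k)=I_2$. Then
\begin{equation}\label{Nprop}
N(x-2,k)=T^{-*}(x,k)N(-2,k)T^{-1}(x,k),\qquad0\le x\le1 .
\end{equation}

Suppose that for some real $k$ we have $T(1,k)=e^{i\theta\s_3}+O(\ve)$, with $\theta$ real and $\ve\le1$. Then both outer parts of $q$ have transition matrices $e^{i(k-\theta)\s_3}+O(\ve)$. The matrix $A$ is the product of the transition matrices of the three parts, taken from left to right. Hence $b=b_0+O(\ve)$, and \eqref{Wout} gives
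\begin{equation}\label{Nleft}
|N(-2,k)|\le2g,\qquad\Tr N(-2,k)=\frac{2g\Re b}{1+|b|^2}=\frac{2gb_0}{1+b_0^2}+O(\ve g).
\end{equation}
We shall also use the bound $|N_{12}|\le g\rho$ and the following elementary formula. If $\kappa\ne0$ is real and $|z|\le|\kappa|/2$, then, uniformly in $x\in\R$,
\begin{equation}\label{rot}
\exp\Big[x\begin{pmatrix}i\kappa&z\\ \bar z&-i\kappa\end{pmatrix}\Big]=e^{i\theta x\s_3}+O(|z/\kappa|),\qquad\theta=\kappa\sqrt{1-|z/\kappa|^2}.
\end{equation}
It holds because the square of the displayed matrix is $-\theta^2I_2$.

\smallskip
\emph{Lower bound for $p=1$.} For large $\lambda$ take
$$
v=\lambda\mathbf 1_{[0,1]},\qquad b_0=\frac{\mathbf 1_{[0,\lambda^2]}*\phi}{\|\phi\|_1},\qquad g(k)=\phi(k/\lambda^2).
$$
Then $\|h\|_1=\|\chi\|_1$. By \eqref{norms}, $\|q_0\|_2\le\|\hat b_0\|_2\le\lambda$, so $M_q<4\lambda$.

Let $|k|\ge2\lambda$. By \eqref{rot}, $T(x,k)=e^{i\theta x\s_3}+O(\lambda/|k|)$. So \eqref{Nprop} and \eqref{Nleft} give, on $[-2,-1]$,
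$$
|N|\le Cg,\qquad\Tr N=\frac{2gb_0}{1+b_0^2}+O\Big(\frac{\lambda g}{|k|}\Big).
$$
On this interval $N_{12}'=2ikN_{12}-\lambda\Tr N$. Therefore
$$
\int_{-2}^{-1}N_{12}\,dx=\frac{\lambda gb_0}{ik(1+b_0^2)}+O\Big(\frac{\lambda^2g}{k^2}+\frac g{|k|}\Big).
$$
The integral of the error term over $|k|\ge2\lambda$ is $O(\lambda)$. The function $gb_0/(1+b_0^2)$ is nonnegative, is at least $c$ on $[2\lambda,c\lambda^2]$, and is $O(k^{-2})$ for $k\le-2\lambda$. So the integral of the main term has modulus at least $c\lambda\log\lambda$. By \eqref{dos}, the range $|k|\le2\lambda$ contributes $O(\lambda)$. Thus
$$
\|u\|_1\ge\Big|\int_{-2}^{-1}u\,dx\Big|\ge c\lambda\log\lambda,
$$
and \eqref{lower} gives the lower bound in \eqref{Lone}.

\smallskip
\emph{Lower bound for $1<p<2$.} Take $b_0=g=\phi$. For a large integer $n$, let $v=\psi'$ on $[0,1]$, where $\psi(x)=\tau\sin2\pi nx$. We choose $\tau>0$ so that
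$$
\varkappa:=\int_0^1\cosh2\psi\,dx=\frac n{\log n}.
$$
Then $\tau\le C\log n$ and $M_q<Cn\log n$.

Let $\ve=|k|\varkappa/n=|k|/\log n$. Assume that $0<\ve\le\ve_0$, where $\ve_0$ is a small absolute constant. The matrix $\widetilde T=e^{-\psi\s_1}T$ satisfies $\widetilde T'=ik\s_3e^{2\psi\s_1}\widetilde T$. Over one period the coefficient of this equation has $L^1$ norm $O(\ve)$ and integral $ik\varkappa\s_3/n$. Hence $\widetilde T=I_2+O(\ve)$ on $[0,1/n]$, and
$$
T(1/n,k)=I_2+\frac{ik\varkappa}n\s_3+O(\ve^2).
$$
This matrix belongs to $SU(1,1)$. So its logarithm has the form of the matrix in \eqref{rot}, with $|z/\kappa|=O(\ve)$. By periodicity and \eqref{rot},
$$
T(x,k)=e^{\psi(x)\s_1}\big(e^{ij\theta\s_3}+O(\ve)\big),\qquad\frac jn\le x\le\frac{j+1}n,
$$
uniformly in $j$. In particular, \eqref{Nleft} applies.

Put $N_j=e^{ij\theta\s_3}N(-2,k)e^{-ij\theta\s_3}$. Since $2\Re N_{12}=\Tr(\s_1N)$, formula \eqref{Nprop} gives, on the $j$-th period,
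$$
2\Re N_{12}(x-2,k)=\cosh2\psi\,\Tr(\s_1N_j)-\sinh2\psi\,\Tr N(-2,k)+O(\ve\phi\cosh2\psi).
$$
Multiply by $\sign\psi$ and integrate. The first term vanishes on each period, and we get
$$
\int_0^1\sign\psi(x)\Re N_{12}(x-2,k)\,dx=-\frac{\phi^2}{1+\phi^2}\int_0^1|\sinh2\psi|\,dx+O(\ve\varkappa\phi).
$$
Here $\int_0^1|\sinh2\psi|\,dx\ge\varkappa-1$. So for large $n$ the integral of the right side over $|k|\le\ve_0\log n$ is at most $-c\varkappa$. By \eqref{dos} with $\eta=1$ and the rapid decay of $\phi$, the remaining $k$ contribute $O(n\log n\cdot(\log n)^{-3})=o(\varkappa)$. Hence
$$
\|u\|_p\ge\tfrac14\|u\|_1\ge cn/\log n,\qquad\|h\|_p\le C .
$$
By \eqref{lower}, $\Lambda_p(Cn\log n)\ge cn/\log n$. Since $\Lambda_p$ is nondecreasing, this gives the lower bound in \eqref{Lmid}.
\end{proof}

\section{Direct problem and reflection coefficients}\label{s6}

For comparison we record that two related problems have no bounds of power type.

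\begin{proposition}
Let $M\ge2$, and consider the ball $\sqrt\g\,\|q\|_2\le M$ in $L^2(0,\g)$.
\begin{enumerate}[label=\roman*)]
\item For every $1\le p\le\infty$, the Lipschitz constant of $\Phi$ on this ball in the $L^p$ norm lies between $M^{-1}\sinh M$ and $(1+M)e^M$.
\item If $\|q_1-q_2\|_2\le\Lambda\|r_-(\cdot,q_1)-r_-(\cdot,q_2)\|_2$ on this ball, then $\Lambda\ge ce^{cM}$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The upper bound follows from \eqref{direct}. For the lower bound take $\g=1$, $q_1=M\mathbf 1_{[0,1]}$ and $q_2=0$. Then $\|\hat b_1\|_p\ge|b_1(0)|=\sinh M$.

ii) The least such $\Lambda$ is positive and nondecreasing in $M$, so let $M$ be large. Take $\g=2$, $\lambda=M/2$ and $n=\lfloor\lambda/6\rfloor$. Let $\hat b_0$ be the $n$-fold convolution power of $n\mathbf 1_{[0,1/n]}$, shifted to $[1,2]$. Then
$$
|b_0(k)|\le\min\big(1,(n/|k|)^n\big),\qquad1\le\|\hat b_0\|_2^2\le n .
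$$
Put $q_0=\Phi^{-1}(\hat b_0)$, $q_1=\lambda\mathbf 1_{[0,1]}$ and $q_2=q_1+q_0$. By \eqref{trace}, $1/2\le\|q_0\|_2^2\le n$. So $q_1$ and $q_2$ lie in the ball, and $\|q_1-q_2\|_2\ge1/\sqrt2$.

From $A_2=A_1A_0$ we get $|a_2|\ge|a_1|(|a_0|-|b_0|)\ge|a_1|/3$ and
$$
\Big|\frac{b_2}{a_2}-\frac{b_1}{a_1}\Big|=\frac{|b_0|}{|a_1a_2|}\le\frac{3|b_0|}{|a_1|^2}.
$$
For $|k|\le\lambda/2$, the explicit solution for a constant potential gives $|a_1|\ge|b_1|\ge\sinh(\lambda/2)$. On the set $|k|\ge\lambda/2$, the function $b_0$ has $L^2$ norm $O(3^{-n})$. Hence $\|r_-(\cdot,q_1)-r_-(\cdot,q_2)\|_2\le Ce^{-cM}$.
\end{proof}

\end{document}
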